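\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Oc{\mathcal{O}}
\newcommand\T{\mathscr{T}}
\newcommand\db{\bar\partial}
\newcommand\Dfhat{\widehat{\mathrm{Diff}}(\mathbb{C},0)}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Formal moduli of two-dimensional neighborhoods of genus $g\geq2$ curves with self-intersection zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:}
We classify up to formal equivalence all two-dimensional neighborhoods of a genus $g\geq 2$ curve with self-intersection zero, with no hypothesis on the normal bundle, the Ueda type or the Ueda class.
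The invariant consists of $3g-3$ formal functions and $g$ formal vector fields in one variable, up to a common change of coordinate.
For an analytic neighborhood of Ueda type $k$ with torsion or Brjuno normal bundle, we show that these series can be taken Gevrey of order $1/k$.
We then show that they can diverge whenever $k$ is finite, and that the exponent $1/k$ is optimal.
\end{quote}

\section{Introduction}

\subsection{General setting}

Fix a compact Riemann surface $C$ of genus $g$.
A neighborhood of $C$ is a germ along $C$ of a smooth complex surface $S\supset C$.
An equivalence of neighborhoods is an isomorphism, formal or analytic, which restricts to the identity of $C$.
The classification depends above all on the degree $C\cdot C$ of the normal bundle $N$.
Very negative neighborhoods are linear by Grauert \cite{grauert}, and very positive ones were classified by Mishustin \cite{mishustin}.

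Suppose that $C\cdot C=0$.
For elliptic curves, the formal classification is due to Arnol'd \cite{arnold} when $N$ is not torsion, and to Loray, Thom and Touzet \cite{ltt} when it is; see \cite{ltv} for the analytic moduli in the torsion case.
In any genus, $C$ is a leaf of a formal foliation \cite{clpt}.
Using two canonical foliations of this kind, Thom \cite{thom} obtained the formal classification for $g\geq2$ under three hypotheses: $N$ is trivial, the Ueda type is finite, and the holomorphic $1$-form attached to the Ueda class has simple zeroes.
His invariant is a tuple of $4g-3$ formal diffeomorphisms up to conjugacy.
At a multiple zero the pair of foliations has local moduli of its own, and this case is left open in \cite[\S5.3]{thom}.

Here we remove the three hypotheses, and we estimate how far the classification is from being convergent.

\subsection{Notations}

From now on $g\geq2$ and $N$ is any line bundle of degree $0$ on $C$.
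It has a unitary flat structure, with monodromy $\chi:\pi_1(C)\to U(1)$.
Let $m\leq\infty$ be its order, so that $m\mid n$ means that $N^n$ is trivial.
We use finite coverings of $C$ by discs $V_i$ and \emph{flat charts} $(x_i,y_i)$ of the total space of $N$: thus $x_i=f_{ij}(x_j)$ and $y_i=t_{ij}y_j$, with constants $t_{ij}$ in the image of $\chi$.

A \emph{formal neighborhood} with normal bundle $N$ is obtained by gluing the sheaves $\Oc_{V_i}[[y]]$ with a cocycle of formal maps with holomorphic coefficients
\begin{equation}\label{eq_Phi}
\Phi_{ij}(x,y)=\Big(f_{ij}(x)+\sum_{n\geq1}f_{ij}^{(n)}(x)y^n,\ t_{ij}y+\sum_{n\geq1}t_{ij}^{(n)}(x)y^{n+1}\Big).
\end{equation}
If $t_{ij}^{(n)}=0$ for $n<k$, then the $t_{ij}^{(k)}$ define a class $u\in H^1(C,N^{-k})$.
If $u\neq0$, then $k$ is the \emph{Ueda type} and $u$ the \emph{Ueda class}; if this happens in no coordinates, the type is $k=\infty$.
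Equivalences preserve $k$ and multiply $u$ by a nonzero constant, which is $1$ when they induce the identity of $N$ (see \cite{ueda} or \cite[\S2.1]{clpt}).

Let $G$ be the centralizer of the image of $\chi$ in the group $\Dfhat$ of formal diffeomorphisms.
It consists of the series $y\,h(y^m)$ with $h(0)\neq0$ if $m<\infty$, and of the homotheties if $m=\infty$.
Let $\T$ be the space of tuples $\theta=(a_1,\ldots,a_{3g-3};\xi_1,\ldots,\xi_g)$ of formal functions and vector fields
\[
a_p=\sum_{n\geq1}a_{p,n}y^n,\qquad \xi_q=\sum_{n\geq1}b_{q,n}y^{n+1}\partial_y,
\]
subject to the single condition that $b_{g,n}=0$ unless $m\mid n$.
The \emph{components} of an entry are obtained by grouping its terms according to $n$ modulo $m$; for $m=\infty$ they are its monomials.
The group $G$ acts on $\T$ by pull-back, and it acts on each component separately.

A series $\sum c_ny^n$ is \emph{Gevrey of order $s\geq0$} if $|c_n|\leq M^{n+1}n!^s$ for some $M$.
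Order $0$ means convergence.
The letter $M$ will denote constants which may change from line to line.

\subsection{Results}

By Riemann--Roch, $H^1(C,T_C\otimes N^{-n})$ has dimension $3g-3$, while $H^1(C,N^{-n})$ has dimension $g$ if $m\mid n$ and $g-1$ otherwise.
Fix smooth $(0,1)$-forms $(\alpha_{p,n})_p$ and $(\beta_{q,n})_q$ whose classes are bases of these spaces; we call them the \emph{representatives}.
If $m<\infty$, we allow any choice which is $m$-periodic in $n$.
If $m=\infty$, we take orthonormal bases of harmonic forms for the hyperbolic metric.
In a flat chart the representatives are scalar forms, and for $\theta\in\T$ we put
\begin{equation}\label{eq_mu}
\mu(\theta)=\sum_{p,n}a_{p,n}\,\alpha_{p,n}\,y^n\partial_x+\sum_{q,n}b_{q,n}\,\beta_{q,n}\,y^{n+1}\partial_y .
\end{equation}
We check in section \ref{sec_construction} that the solutions of $(\db+\mu(\theta))F=0$ are the functions of a formal neighborhood $S_\theta$.
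Our main result is proved in section \ref{sec_classification}.

\begin{thm}\label{thm_main}
Let $C$ be a curve of genus $g\geq2$ and $N$ a line bundle of degree $0$ on $C$.
\begin{enumerate}
\item Every formal neighborhood of $C$ with normal bundle $N$ is equivalent to $S_\theta$ for some $\theta\in\T$.
\item The equivalences $S_{\theta'}\to S_\theta$ are exactly the maps $(x,y)\mapsto(x,\varphi(y))$ with $\varphi\in G$ and $\theta'=\varphi^*\theta$.
Hence the formal moduli space is $\T/G$, and the automorphism group of $S_\theta$ is the stabilizer of $\theta$.
\item The Ueda type of $S_\theta$ is the least $k$ such that some $b_{q,k}$ is nonzero, and the Ueda class is $\sum_qb_{q,k}[\beta_{q,k}]$.
The type is infinite if all the $\xi_q$ vanish.
There is a formal retraction $S_\theta\to C$ if and only if all the $a_p$ vanish.
\end{enumerate}
\end{thm}

We write $Inv(S)\in\T/G$ for the orbit attached to $S$.
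For trivial $N$, the moduli space is
\[
\big((y\,\C[[y]])^{3g-3}\times(y^2\,\C[[y]]\partial_y)^g\big)\big/\,\Dfhat .
\]
It involves $4g-3$ series, as in \cite{thom}, but the zeroes of the Ueda form play no role.

The quotient can be made explicit.
Fix an enumeration of the components, and one of the ordered pairs of components.

\begin{thm}\label{thm_normal}
Let $\theta\in\T$ be nonzero.
\begin{enumerate}
\item Suppose that the $a_p$ vanish and that the components of the $\xi_q$ span a complex line.
Then the orbit of $\theta$ contains a tuple with
\[
\mu=\beta\,(y^{k+1}+\lambda y^{2k+1})\partial_y,
\]
where $\beta\neq0$ is a combination of the $\beta_{q,k}$, and $\lambda\in\C$ is zero unless $m\mid k$.
The pair $(\beta,\lambda)$ is unique up to a common nonzero factor.
The automorphism group is $\Z/k\times\C$ if $m\mid k$, and $\Z/k$ otherwise.
\item In all other cases, let $f_\theta$ be the first nonzero component of the $a_p$ or, if there is none, the first ratio of two components of the $\xi_q$ which is a nonconstant power series.
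Then the orbit contains a tuple with $f_\theta=f_\theta(0)+y^d$ for some $d\geq1$.
It is unique up to $y\mapsto\zeta y$ with $\zeta^d=1$, and the automorphism group is finite cyclic.
\end{enumerate}
\end{thm}

It is natural to ask whether theorem \ref{thm_main} remains true for analytic neighborhoods and convergent series.
Fix generators $\gamma_1,\ldots,\gamma_{2g}$ of $\pi_1(C)$.
For $m=\infty$, put
\[
\varepsilon_n=\tfrac12\max_i|\chi(\gamma_i)^n-1|,\qquad \omega(q)=\min_{1\leq n\leq q}\varepsilon_n,
\]
and call $N$ \emph{Brjuno} if $\sum_l2^{-l}\log(1/\omega(2^l))<\infty$.
Almost every $N$ is Brjuno.
The next result is proved in section \ref{sec_analytic}.

\begin{thm}\label{thm_gevrey}\leavevmode
\begin{enumerate}
\item A convergent tuple $\theta$ defines an analytic neighborhood $S_\theta$.
Two of these are analytically equivalent if and only if the tuples differ by a convergent element of $G$.
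\item Let $S$ be an analytic neighborhood of Ueda type $k$, with $N$ torsion or Brjuno.
If $k<\infty$, then $Inv(S)$ contains a tuple which is Gevrey of order $1/k$.
If $k=\infty$, then $S$ is analytically equivalent to $S_\theta$ for a convergent $\theta=(a_1,\ldots,a_{3g-3};0)$.
\end{enumerate}
\end{thm}

For these $N$, this is a complete analytic classification in infinite type.
In finite type the answer to the question is always negative, as we show in section \ref{sec_divergence}.

\begin{thm}\label{thm_divergence}
Let $N$ be any line bundle of degree $0$ and let $1\leq k<\infty$.
The following holds for every allowed choice of representatives.
\begin{enumerate}
\item For every nonzero $u\in H^1(C,N^{-k})$, there is an analytic neighborhood $S$ of type $k$ and class $u$ such that no tuple in $Inv(S)$ is Gevrey of order $<1/(2k)$.
In particular, none converges.
\item Suppose that $N^k$ is trivial.
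For every $u$ in a dense open subset of $H^1(C,N^{-k})$, one can choose $S$ so that no tuple in $Inv(S)$ is Gevrey of order $<1/k$.
\end{enumerate}
\end{thm}

We use no foliations.
The method is that of deformation theory: Kuranishi's slice \cite{kuranishi}, and the induction of Kodaira and Spencer \cite{ks}.
Cohomological normal forms for neighborhoods also appear in the work of Gong and Stolovitch \cite{gs2}, who treat weakly negative and $2$-positive normal bundles.
For torsion $N$, the obstacle to such a method is that the linear model has infinitely many independent symmetries.
The point of our proof is that they all preserve the slice \eqref{eq_mu}.
Under arithmetic conditions on $N$, convergence was known for Ueda's foliation in infinite type \cite{ueda} and for linearizations \cite{gs1,ogawa}.
We use Brjuno's count of small divisors \cite{brjuno}, and we pass from linear to nonlinear divergence by the method of Ilyashenko \cite{ilyashenko} and P\'erez-Marco \cite{pm}.

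\section{Construction of neighborhoods}
\label{sec_construction}

Let $\A$ be the sheaf on $C$ which is $C^\infty[[y]]$ in each flat chart.
The operator $\db$ acts on it coefficientwise.
For $n\geq1$, put
\[
E_n=(T_C\otimes N^{-n})\oplus N^{-n},
\]
and let $\Omega^0(E_n)$ and $\Omega^{0,1}(E_n)$ be its spaces of smooth sections and $(0,1)$-forms.
As the $t_{ij}$ are constant, a section of $E_n$ is a well-defined derivation $Ay^n\partial_x+By^{n+1}\partial_y$ of $\A$.
We call $n$ its \emph{weight}, and its two terms its \emph{horizontal} and \emph{vertical} parts.
Weights add under brackets.
Since $T_C\otimes N^{-n}$ has negative degree,
\begin{equation}\label{eq_H0}
H^0(C,E_n)=\C\,y^{n+1}\partial_y\ \text{ if }m\mid n,\qquad H^0(C,E_n)=0\ \text{ otherwise}.
\end{equation}
The representatives span a subspace $\Hc_n$ such that
\begin{equation}\label{eq_split}
\Omega^{0,1}(E_n)=\db\,\Omega^0(E_n)\oplus\Hc_n,
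\end{equation}
and $\theta\mapsto\mu(\theta)$ identifies $\T$ with $\Hc=\prod_n\Hc_n$.

Let $\mu=\sum_{n\geq1}\mu_n$ with arbitrary $\mu_n\in\Omega^{0,1}(E_n)$, and let $\Oc_\mu\subset\A$ be the kernel of $\db+\mu$.
A pair $F=(x+O(y),O(y))$ of sections of $\A$ can be substituted into any $\phi\in\Oc_C[[y]]$ by Taylor's formula, and the chain rule holds:
\begin{equation}\label{eq_chain}
(\db+\mu)\,\phi(F)=d\phi(F)\cdot(\db+\mu)F.
\end{equation}

\begin{lem}\label{lem_Smu}
The sheaf $\Oc_\mu$ defines a formal neighborhood $S_\mu$ with normal bundle $N$.
If the vertical part of $\mu$ begins with $\beta y^{k+1}\partial_y$ and $[\beta]\neq0$, then $S_\mu$ has Ueda type $k$ and class $[\beta]$.
If the vertical part is zero, the type is infinite.
\end{lem}

\begin{proof}
Since $\mu$ raises the degree in $y$, we can solve one $\db$-equation after another on the disc $V_i$.
This gives sections $X_i=x_i+O(y_i)$ and $Y_i=y_i+O(y_i^2)$ of $\Oc_\mu$.
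By \eqref{eq_chain}, the injective map $\phi\mapsto\phi(X_i,Y_i)$ sends $\Oc_{V_i}[[y]]$ into $\Oc_\mu$.
It is onto: the lowest coefficient of a section of $\Oc_\mu$ is holomorphic, so it can be removed by subtracting some $\phi_n(X_i)Y_i^n$, and we iterate.
Hence $(X_i,Y_i)=\Phi_{ij}(X_j,Y_j)$ for a cocycle of the form \eqref{eq_Phi}.

The horizontal part of $\mu$ kills $y_i$.
So if the vertical part begins with $\beta y^{k+1}\partial_y$, we may take $Y_i=y_i+B_iy_i^{k+1}+\cdots$ with $\db B_i=-\beta$.
Then $t_{ij}^{(n)}=0$ for $n<k$, and the cocycle of order $k$ is $(B_iy_i^k-B_jy_j^k)$.
It represents $[\beta]$, with the appropriate sign convention in Dolbeault's isomorphism.
If the vertical part is zero, we take $Y_i=y_i$.
\end{proof}

We put $S_\theta=S_{\mu(\theta)}$.
An element $\varphi\in G$ commutes with the $t_{ij}$, so $\hat\varphi(x,y)=(x,\varphi(y))$ acts on $\A$.
It commutes with $\db$, and is therefore an equivalence $S_{\hat\varphi^*\mu}\to S_\mu$.

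\begin{lem}\label{lem_equivariance}
We have $\hat\varphi^*\mu(\theta)=\mu(\varphi^*\theta)$.
In particular, $G$ preserves $\Hc$.
\end{lem}

\begin{proof}
This is clear for homotheties, so suppose that $m<\infty$.
By periodicity of the representatives, $\mu(\theta)$ is a finite sum of terms $\alpha\,a(y)\partial_x$ and $\beta\,\xi$, where $a,\xi$ are the components of $\theta$ and $\alpha,\beta$ are the corresponding representatives.
Now $\hat\varphi^*$ fixes $\alpha$, $\beta$ and $\partial_x$, and it sends $a,\xi$ to the corresponding components of $\varphi^*\theta$.
\end{proof}

\section{Formal classification of neighborhoods}
\label{sec_classification}

\subsection{Reduction to the models}

Let $S$ be given by a cocycle \eqref{eq_Phi}.
An equivalence $S_\mu\to S$ amounts to a family of pairs $F_i=(x_i+O(y_i),\,cy_i+O(y_i^2))$ in $\A(V_i)^2$, with $c$ nowhere zero, such that
\begin{equation}\label{eq_F}
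F_i=\Phi_{ij}(F_j),\qquad(\db+\mu)F_i=0.
\end{equation}
These equations make $c$ a global holomorphic function, hence a constant.
After a homothety, $c=1$.

We give weight $n$ to a pair $(Ay^n,By^{n+1})$ and identify it with the local section $Ay^n\partial_x+By^{n+1}\partial_y$ of $E_n$.
Thus $F_i=(x_i,y_i)+\sum_{n\geq1}F_{i,n}$, with $F_{i,n}$ a section of $E_n$ over $V_i$.
For such a pair $F_j$ and any $w$ of weight at least $n\geq1$, formula \eqref{eq_Phi} gives
\begin{equation}\label{eq_linear}
\Phi_{ij}(F_j+w)-\Phi_{ij}(F_j)\equiv d\Phi_{ij}(F_j)\cdot w\equiv w
\end{equation}
modulo weights $>n$, where the last $w$ is read in the chart $i$ as a section of $E_n$.

\begin{lem}\label{lem_existence}
There are $\mu\in\Hc$ and an equivalence $F:S_\mu\to S$.
\end{lem}

\begin{proof}
Suppose that the terms of weight $<n$ have been chosen, with sums $F_i^{<n}$ and $\mu^{<n}$, so that \eqref{eq_F} holds in weights $<n$.
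Let $R_{ij}$ be the part of weight $n$ of $\Phi_{ij}(F_j^{<n})$, and let
\[
Q_i=\sum_{l=1}^{n-1}\mu_l(F_{i,n-l})
\]
be the part of weight $n$ of $(\db+\mu^{<n})F_i^{<n}$.
By \eqref{eq_linear}, the equations \eqref{eq_F} in weight $n$ are
\begin{equation}\label{eq_step}
F_{i,n}-F_{j,n}=R_{ij},\qquad \db F_{i,n}+\mu_n+Q_i=0.
\end{equation}

From $\Phi_{il}=\Phi_{ij}\circ\Phi_{jl}$ and \eqref{eq_linear} we get $R_{il}=R_{ij}+R_{jl}$.
Next, apply $\db+\mu^{<n}$ to the equality $\Phi_{ij}(F_j^{<n})=F_i^{<n}+R_{ij}+\cdots$.
By \eqref{eq_chain} and \eqref{eq_linear}, this gives $Q_j=Q_i+\db R_{ij}$.

Let $(\rho_l)$ be a partition of unity subordinate to the covering, and put $P_i=\sum_l\rho_lR_{il}$.
Then $P_i-P_j=R_{ij}$, so $w=-Q_i-\db P_i$ does not depend on $i$.
By \eqref{eq_split} we can write $w=\db v+\mu_n$ with $v\in\Omega^0(E_n)$ and $\mu_n\in\Hc_n$.
This $\mu_n$ and $F_{i,n}=P_i+v$ solve \eqref{eq_step}.
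\end{proof}

\begin{lem}\label{lem_uniqueness}
Let $F:S_\mu\to S$ and $F':S_{\mu'}\to S$ be equivalences, with $\mu,\mu'\in\Hc$.
There is $\varphi\in G$ such that $F'=F\circ\hat\varphi$ and $\mu'=\hat\varphi^*\mu$.
\end{lem}

\begin{proof}
We may assume that $c=1$ for both.
Suppose that $(F,\mu)$ and $(F',\mu')$ agree in weights $<n$.
They then satisfy \eqref{eq_step} with the same $R_{ij}$ and $Q_i$.
So $v=F'_{i,n}-F_{i,n}$ is a global section of $E_n$, and $\db v=\mu_n-\mu'_n\in\Hc_n$.
By \eqref{eq_split}, $\mu_n=\mu'_n$ and $v$ is holomorphic.
By \eqref{eq_H0}, $v=c_ny^{n+1}\partial_y$, where $\varphi_n=y+c_ny^{n+1}$ belongs to $G$.

Replace $(F,\mu)$ by $(F\circ\hat\varphi_n,\hat\varphi_n^*\mu)$.
By lemma \ref{lem_equivariance}, the new $\mu$ is still in $\Hc$.
In weights $\leq n$, the only change is that $v$ is added to $F_{i,n}$.
So the two pairs now agree in weights $\leq n$.
The infinite composition $\varphi_1\circ\varphi_2\circ\cdots$ converges formally to the required element of $G$.
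\end{proof}

\begin{proof}[Proof of theorem \ref{thm_main}]
Part (i) is lemma \ref{lem_existence}.
The maps in (ii) are equivalences by lemma \ref{lem_equivariance}.
There are no others, by lemma \ref{lem_uniqueness} applied with $S=S_\theta$ and $F$ the identity.
The Ueda type and class are given by lemma \ref{lem_Smu}.

A retraction is a family of sections $X_i=x_i+O(y_i)$ of $\Oc_{\mu(\theta)}$ with $X_i=f_{ij}(X_j)$.
If the $a_p$ vanish, take $X_i=x_i$.
Conversely, given a retraction, suppose that $X_i=x_i+O(y_i^n)$ and that $a_{p,l}=0$ for $l<n$.
The terms of degree $n$ of the $X_i$ form a global section $v$ of $T_C\otimes N^{-n}$, and $\db v+\sum_pa_{p,n}\alpha_{p,n}=0$.
So the $a_{p,n}$ vanish by \eqref{eq_split}, and $v=0$ by \eqref{eq_H0}.
We conclude by induction on $n$.
\end{proof}

\subsection{Normal forms}

Let $\xi=(by^{k+1}+\cdots)\partial_y$, with $b\neq0$, be a component of a tuple.
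Then
\begin{equation}\label{eq_field}
(y+cy^{n+1}+\cdots)^*\xi=\xi+(k-n)bc\,y^{k+n+1}\partial_y+\cdots.
\end{equation}
Using this successively for the multiples $n\neq k$ of $m$, we bring $\xi$ to the form $b(y^{k+1}+\lambda y^{2k+1})\partial_y$ by an element of $G$, with $\lambda=0$ unless $m\mid k$.

\begin{proof}[Proof of theorem \ref{thm_normal}]
In case (i) we have $\mu(\theta)=\beta\,\xi$ for a single component $\xi$, which we normalize as above.
A diffeomorphism tangent to the identity preserves the leading term of $\xi$ and the residue of the dual $1$-form, hence it cannot change $(\beta,\lambda)$.
The homothety of ratio $c$ multiplies $\beta$ and $\lambda$ by $c^k$.
By \eqref{eq_field}, a nontrivial symmetry tangent to the identity begins with $y+cy^{k+1}$, $c\neq0$.
This forces $m\mid k$.
In that case the flow of $\xi$ lies in $G$ and realizes every $c$, so it contains all these symmetries.

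In case (ii) we have $f_{\varphi^*\theta}=f_\theta\circ\varphi$.
Moreover $f_\theta-f_\theta(0)=y^dh(y^m)$ with $d\geq1$ and $h(0)\neq0$, where $h$ is constant if $m=\infty$.
This series is the $d$-th power of an element of $G$, which is unique up to a factor $\zeta$ with $\zeta^d=1$.
Take this element as the new coordinate.
\end{proof}

\section{Invariants of analytic neighborhoods}
\label{sec_analytic}

Norms of sections are computed on their coefficients, in a fixed finite family of flat charts which extend to slightly larger discs.
As $|t_{ij}|=1$, local elliptic estimates hold with constants independent of the weight.
In particular the representatives are bounded in every $C^l$ norm, uniformly in $n$.
For $h\in\Hc_n$, we write $|h|$ for the largest modulus of its coordinates.

\subsection{Convergent tuples}

\begin{lem}\label{lem_NN}
Suppose that for some $r>0$, the sequence $r^n\mu_n$ is bounded in every $C^l$ norm.
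Then $S_\mu$ is the completion of an analytic neighborhood.
\end{lem}

\begin{proof}
For $|y|<r$ we have $\mu=(A\partial_x+B\partial_y)\,d\bar x$, where $A,B$ are smooth, holomorphic in $y$ and zero on $C$.
The vector fields $\partial_{\bar x}+A\partial_x+B\partial_y$ and $\partial_{\bar y}$ commute, and their span does not depend on the chart.
By the Newlander--Nirenberg theorem, this span is the bundle $T^{0,1}$ of a complex structure near the zero section of $N$.
The zero section is a holomorphic copy of $C$.
Holomorphic functions for this structure are holomorphic in $y$, and their Taylor series belong to $\Oc_\mu$.
So holomorphic coordinates $(X,Y)$ with $X=x$ and $Y=0$ on $C$ are also formal coordinates of $S_\mu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_gevrey} (i)]
Lemma \ref{lem_NN} applies to $\mu(\theta)$.
If $\varphi$ converges, then $\hat\varphi$ is a biholomorphism $S_{\varphi^*\theta}\to S_\theta$.
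Conversely, an analytic equivalence $\Psi:S_{\theta'}\to S_\theta$ is formally equal to some $\hat\varphi$.
If $Y$ is a local holomorphic equation of $C$ in $S_\theta$, then $Y(x_0,\varphi(y))=Y\circ\Psi(x_0,y)$ on a fibre $x=x_0$, so $\varphi$ converges.
\end{proof}

\subsection{Gevrey estimates}

When $m<\infty$, we put $\varepsilon_n=1$ for all $n$.

\begin{lem}\label{lem_schauder}
Every $w\in\Omega^{0,1}(E_n)$ can be written $w=\db v+h$ with $h\in\Hc_n$ and
\[
|h|+\|v\|_{C^{3/2}}\leq M\varepsilon_n^{-1}\|w\|_{C^{1/2}}
\]
in H\"older norms, where $M$ does not depend on $n$.
\end{lem}

\begin{proof}
If $m<\infty$, only finitely many bundles occur and this is Schauder's estimate.
Let $m=\infty$.
Then $h$ is the orthogonal projection of $w$, so $|h|$ and $\|\db v\|_{C^{1/2}}$ are at most $M\|w\|_{C^{1/2}}$.
We treat the two parts of $v$ separately.

The curvature of $T_C\otimes N^{-n}$ is negative and independent of $n$.
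For horizontal $v$, Bochner's identity therefore gives $\|v\|_{L^2}\leq M\|\db v\|_{L^2}$, and the interior Schauder estimate concludes.

For vertical $v$, the bundle is flat and $\|dv\|_{L^2}^2=2\|\db v\|_{L^2}^2$.
On each disc, apply the Poincar\'e and Schauder inequalities to $v$ minus its mean.
This gives $\|dv\|_{C^{1/2}}\leq M\|w\|_{C^{1/2}}$.
Integrating $dv$ along the loops $\gamma_i$ bounds $\varepsilon_n|v|$ at their base point, and hence everywhere.
\end{proof}

Define $\delta_1=1$ and $\delta_n=\varepsilon_n^{-1}\max\delta_{n_1}\cdots\delta_{n_r}$, the maximum being over the decompositions $n=n_1+\cdots+n_r$ into $r\geq2$ positive integers.
The following is Brjuno's counting argument.

\begin{lem}\label{lem_brjuno}
If $N$ is torsion or Brjuno, then $\delta_n\leq M^n$.
\end{lem}

\begin{proof}
The torsion case is trivial.
Otherwise, unfolding the definition produces a tree whose root has label $n$, whose leaves have label $1$, and in which the label of each inner vertex is the sum of those of its children.
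There are fewer than $n$ inner vertices, and $\delta_n$ is the product of the $\varepsilon_l^{-1}$ over their labels $l$.

Fix $q\geq1$, and mark the inner vertices whose label $l$ satisfies $\varepsilon_l<\omega(q)/2$.
They form a forest for the order of descent.
Call excess of a marked vertex its label minus the labels of its children in this forest.
The excesses are nonnegative and their sum is at most $n$.
A marked vertex with no child in the forest has excess $>q$.
So does one with exactly one child, because $\varepsilon_{l-l'}\leq\varepsilon_l+\varepsilon_{l'}<\omega(q)$.
The remaining ones are at most as numerous as those with no child.
Thus at most $2n/q$ vertices are marked.
Taking $q=1,2,4,\ldots$, we get
\[
\log\delta_n\leq n\log\frac2{\omega(1)}+\sum_{l\geq0}\frac{2n}{2^l}\log\frac2{\omega(2^{l+1})}\leq Mn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_gevrey} (ii)]
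After shrinking the discs, each $\Phi_{ij}$ is holomorphic near $\overline{V_i\cap V_j}\times\{0\}$.
Run the construction of lemma \ref{lem_existence} with the decompositions of lemma \ref{lem_schauder}.
Let $z_n$ be the largest of $|\mu_n|$ and the $\|F_{i,n}\|_{C^{3/2}}$, and increase $z_1$ so that $z_1\geq1$.
For $n\geq2$ we have
\[
z_n\leq M\varepsilon_n^{-1}\max_{i,j}\big(\|R_{ij}\|_{C^{3/2}}+\|Q_i\|_{C^{1/2}}\big).
\]

Write $F_j^{<n}=(x+A,\,y(1+B))$.
The first entry of $\Phi_{ij}(x+A,y(1+B))$, and its second entry divided by $y$, are convergent power series in $(y,A,B)$, uniformly for $x$ near $\overline{V_i\cap V_j}$.
Their coefficients of $y^n$ give $R_{ij}$.
Terms of degree $\leq1$ in $(y,A,B)$ do not contribute, because $A$ and $B$ are polynomials of degree $<n$ in $y$.
Cauchy's estimates give
\[
\|R_{ij}\|_{C^{3/2}}\leq\sum_{r\geq2}M^r\sum_{n_1+\cdots+n_r=n}z_{n_1}\cdots z_{n_r}.
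\]
By theorem \ref{thm_main} (iii), $\mu_l$ contains no $\partial_y$ for $l<k$.
Therefore
\[
\|Q_i\|_{C^{1/2}}\leq M\sum_{1\leq l<n}z_lz_{n-l}+M\sum_{k\leq l<n}(n-l+1)z_lz_{n-l}.
\]
In the last sum, $\binom nl\geq\binom{n-l+k}{k}\geq\big(\frac{n-l+1}{k}\big)^k$, that is, $n-l+1\leq k\binom nl^{1/k}$.
Hence the numbers $\tilde z_n=z_n/n!^{1/k}$, with $1/\infty=0$, satisfy
\[
\tilde z_n\leq\varepsilon_n^{-1}\sum_{r\geq2}M^r\sum_{n_1+\cdots+n_r=n}\tilde z_{n_1}\cdots\tilde z_{n_r}.
\]
Let $c(y)=\sum_{n\geq1}c_ny^n$ be the solution of $c=z_1y+\sum_{r\geq2}M^rc^r$, which converges by the implicit function theorem.
By induction, $\tilde z_n\leq\delta_nc_n$.
Lemma \ref{lem_brjuno} now gives $z_n\leq M^nn!^{1/k}$, which settles the case $k<\infty$.

If $k=\infty$, then $\mu$ is horizontal and convergent, and the $F_i$ converge in $C^1$ near the zero section.
By \eqref{eq_F} they glue to a map into $S$, which is holomorphic for the complex structure of lemma \ref{lem_NN}.
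It is the identity on $C$ and its differential is invertible along $C$, so it is an analytic equivalence.
\end{proof}

\section{Divergence of the invariants}
\label{sec_divergence}

Fix $k<\infty$ and $u\neq0$.
Let $\beta$ be the combination of the $\beta_{q,k}$ with class $u$, and put
\[
\mu^0=\beta\,y^{k+1}\partial_y,\qquad Lv=\db v+[\mu^0,v]\quad\text{for }v\in\textstyle\prod_n\Omega^0(E_n).
\]
Let $\|\cdot\|_l$ be the $L^2$ Sobolev norm of order $l$.
We call $\nu=\sum\nu_n\in\prod_n\Omega^{0,1}(E_n)$ \emph{admissible} if $\|\nu\|_l:=\sup_n\|\nu_n\|_l$ is finite for every $l$, and if the vertical part of $\nu_n$ vanishes for $n\leq k$.
By lemmas \ref{lem_Smu} and \ref{lem_NN}, $S_{\mu^0+t\nu}$ is then an analytic neighborhood of type $k$ and class $u$ for every $t\in\C$.

\subsection{Reduction to a linear problem}

We use two classical facts.
First, the Gevrey series of a given order are stable under algebraic operations, derivation, integration, composition, compositional inversion and substitution into convergent series.
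Second, given two balls, the supremum on one of them of a polynomial of degree $\leq n$ is at most $M^n$ times its supremum on the other (Bernstein's inequality).

\begin{lem}\label{lem_conjugacy}
Let $\xi=(by^{k+1}+\cdots)\partial_y$ be convergent, with $b\neq0$, and let $\varphi\in\Dfhat$.
If $\varphi^*\xi$ is Gevrey of order $s$, then so is $\varphi$.
\end{lem}

\begin{proof}
The $1$-forms dual to $\xi$ and $\varphi^*\xi$ have the same residue $\kappa$.
They have primitives $y^{-k}P_0(y)+\kappa\log y$ and $y^{-k}P(y)+\kappa\log y$, where $P_0$ converges, $P_0(0)\neq0$, and $P$ is Gevrey of order $s$.
Write $\varphi=yw$.
For a suitable constant of integration,
\[
P_0(yw)\,w^{-k}+\kappa y^k\log w=P(y).
\]
The $w$-derivative of the left side is nonzero at $y=0$.
By the implicit function theorem, $w$ is an analytic function of $y$ and $P(y)$.
\end{proof}

\begin{lem}\label{lem_reduction}
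Let $\nu$ be admissible and $s_0>0$.
Suppose that no element of $\Hc$ of the form $\nu+Lv$ is Gevrey of order $<s_0$.
Then, for $t$ outside a meagre subset of $\C$, no tuple in $Inv(S_{\mu^0+t\nu})$ is Gevrey of order $<s_0$.
\end{lem}

\begin{proof}
For $v\in\Omega^0(E_n)$, the exponential $e^v$ is an automorphism of $\A$ which commutes with substitution into holomorphic series.
We have $e^{-v}(\db+\mu)e^v=\db+\tilde\mu$, with
\begin{equation}\label{eq_gauge}
\tilde\mu=\mu+\sum_{p\geq0}\frac{(-\operatorname{ad}v)^p}{(p+1)!}\big(\db v+[\mu,v]\big).
\end{equation}
So $S_{\tilde\mu}$ and $S_\mu$ are equivalent, by a map inducing the identity of $N$.
In weights $\leq n$, the only change is that $\db v$ is added to $\mu_n$.

Start from $\mu^0+t\nu$.
Apply \eqref{eq_gauge} for $n=1,2,\ldots$, using \eqref{eq_split} and fixed linear right inverses of $\db$ to bring the term of weight $n$ into $\Hc_n$.
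We obtain $\theta(t)\in Inv(S_{\mu^0+t\nu})$.
By induction, all terms of weight $n$ are polynomials in $t$ of degree $\leq n$, and all the sections $v$ used vanish at $t=0$.

Choose a component $\xi(t)$ of $\theta(t)$ with $\xi(0)=by^{k+1}\partial_y\neq0$.
As the Ueda class is constant,
\[
\xi(t)=\Big(by^{k+1}+\sum_{n\geq1}b_n(t)y^{k+n+1}\Big)\partial_y,\qquad b_n(0)=0,\quad\deg b_n\leq(k+1)n.
\]
Normalize $\xi(t)$ by means of \eqref{eq_field}.
Step $n$ uses $y+cy^{n+1}$ with $c=b_n(t)/((n-k)b)$, and it preserves these conditions on the $b_n$.
Call $\theta(t)$ again the transformed tuple.
Its component $\xi(t)$ is polynomial in $y$, and its coefficients of weight $n$ have degree $\leq(k+1)n$ in $t$.
To first order at $t=0$, each transformation used has added an element of the image of $L$.
Hence
\begin{equation}\label{eq_derivative}
\tfrac{d}{dt}\big|_{t=0}\,\mu(\theta(t))=\nu+Lv\quad\text{for some }v.
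\end{equation}

If some $\varphi^*\theta(t)$ is Gevrey of order $s$, then so is $\varphi$ by lemma \ref{lem_conjugacy}, and so is $\theta(t)$.
Suppose that this happens, with $s<s_0$, for a nonmeagre set of $t$.
This set is covered by the countably many closed sets on which $|\mu(\theta(t))_n|\leq M^nn!^s$ for all $n$, with $M$ an integer and $s<s_0$ rational.
One of them contains a disc.
By Bernstein's inequality, the same bound holds for $|t|\leq1$ with a larger $M$.
By Cauchy's estimate, the element \eqref{eq_derivative} of $\Hc$ is Gevrey of order $s$, which is a contradiction.
\end{proof}

\subsection{Arbitrary Ueda classes}

Let $\eta$ be the harmonic form with class $u$.
In a flat chart, $\eta=\bar w\,d\bar x$ with $w$ holomorphic.
The square $K_C^2$ of the canonical bundle has positive degree.
Solving a Poisson equation, we give it a metric $e^{-\phi}$ such that $\phi_{x\bar x}=c|w|^2$ for a constant $c>0$.
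Integrals below are taken against the Lebesgue measure of the coordinate $x$; the resulting densities do not depend on the chart.

\begin{lem}\label{lem_bochner}
Let $\tau_j$, $0\leq j\leq J$, be smooth sections of $K_C^2\otimes N^{n-jk}$, with $\tau_0\neq0$ holomorphic and $\db\tau_j=\eta\,\tau_{j-1}$ for $j\geq1$.
Put $e_j^2=\int|w\tau_j|^2e^{-\phi}$.
Then $e_J^2\geq e_0^2/(c^JJ!)$.
Moreover $\|\tau_0\|_0\leq Me_0$ and $\|\tau_J\|_l\leq MJ^{l/2}e_J$ for $1\leq l\leq J$, where $M$ may depend on $l$ but not on $n$ or $J$.
\end{lem}

\begin{proof}
No $\tau_j$ vanishes identically, so $e_j>0$.
Put $e_{-1}=0$ and $D=\partial_x-\phi_x$.
Since $[D,\partial_{\bar x}]=c|w|^2$, integration by parts gives
\[
\int|D\tau_j|^2e^{-\phi}=\int|\partial_{\bar x}\tau_j|^2e^{-\phi}+ce_j^2=e_{j-1}^2+ce_j^2 .
\]
As $w$ is holomorphic, another integration by parts gives
\[
e_j^2=\int(\partial_{\bar x}\tau_{j+1})\,w\,\bar\tau_j\,e^{-\phi}=-\int w\,\tau_{j+1}\,\overline{D\tau_j}\,e^{-\phi}.
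\]
By Cauchy--Schwarz, $e_j^4\leq e_{j+1}^2(e_{j-1}^2+ce_j^2)$, that is, $e_j^2/e_{j+1}^2\leq e_{j-1}^2/e_j^2+c$.
Therefore
\begin{equation}\label{eq_ratio}
e_{j-1}^2\leq cj\,e_j^2,
\end{equation}
and the first claim follows.

Take cut-off functions $\rho$ supported in discs, such that the sets $\{\rho=1\}$ cover $C$ and $\eta$ does not vanish on the supports of the $d\rho$.
The inequalities $\|\rho\tau\|_1\leq M\|\db(\rho\tau)\|_0$ give the case $l=1$ of
\[
\|\tau\|_l\leq M\big(\|\db\tau\|_{l-1}+\|\eta\tau\|_0\big).
\]
The cases $l>1$ follow by interior regularity.
These estimates are local, so they are uniform over all the bundles $K_C^2\otimes N^n$.
They give $\|\tau_0\|_1\leq Me_0$ and, by iteration, $\|\tau_J\|_l\leq M(e_J+\cdots+e_{J-l})$.
We conclude with \eqref{eq_ratio}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_divergence} (i)]
Consider the Fr\'echet space of horizontal admissible $\nu$.
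If $\nu+Lv\in\Hc$, let $h_n$ and $v_n$ be the horizontal parts of weight $n$ of $\nu+Lv$ and $v$.
The bracket of two vertical fields is vertical, so
\begin{equation}\label{eq_horizontal}
h_n=\nu_n+\db v_n+(n-k)\,\beta\,v_{n-k},
\end{equation}
where the last term is absent for $n\leq k$.
By \eqref{eq_H0} and \eqref{eq_split}, these equations determine $v_n$ and $h_n$ recursively, as continuous linear functions of $\nu$.
By lemma \ref{lem_reduction}, it suffices to find $\nu$ such that $\sum h_n$ is not Gevrey of any order $<1/(2k)$.

Suppose that there is none.
The space is then a countable union of closed, convex and symmetric sets of the form $\{|h_n|\leq M^nn!^s\text{ for all }n\}$ with $s<1/(2k)$.
By Baire's theorem, one of them is a neighborhood of $0$.
So there are $M$, $l\geq1$ and $s<1/(2k)$ such that
\begin{equation}\label{eq_uniform}
|h_n|\leq M^nn!^s\,\|\nu\|_l\quad\text{for all $n$ and all $\nu$}.
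\end{equation}

Let $J\geq l$, $n=Jk+1$ and $n_j=n-jk$ for $0\leq j\leq J$.
Write $\langle\cdot,\cdot\rangle$ for the integration pairing between sections of $K_C^2\otimes N^{n_j}$ and $(0,1)$-forms with values in $T_C\otimes N^{-n_j}$.
Take a nonzero holomorphic section $\sigma_0$ of $K_C^2\otimes N^n$.
Since $H^1(C,K_C^2\otimes N^{n_j})=0$, we can solve $\db\sigma_j=\beta\sigma_{j-1}$ for $j=1,\ldots,J$.
At each step, Serre duality allows us to add a holomorphic section so that $\langle\sigma_j,\alpha_{p,n_j}\rangle=0$ for all $p$.

Put $\pi_0=1$ and $\pi_j=n_1\cdots n_j$, and note that $\pi_j\geq J!/(J-j)!$.
Pair equation \eqref{eq_horizontal} in weight $n_j$ with $\pi_j\sigma_j$, and sum over $j$.
We have $\langle\sigma_0,\db v_n\rangle=0$ and $\langle\sigma_j,\db v_{n_j}\rangle=-\langle\sigma_{j-1},\beta v_{n_j}\rangle$, so the terms containing $v$ cancel.
What remains is
\begin{equation}\label{eq_duality}
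\langle\sigma_0,h_n\rangle=\sum_{j=0}^J\pi_j\langle\sigma_j,\nu_{n_j}\rangle.
\end{equation}

Write $\eta=\beta+\db f$, with $f$ a smooth section of $N^{-k}$.
The sections
\[
\tau_j=\sum_{i=0}^j\frac{f^{j-i}}{(j-i)!}\,\sigma_i
\]
satisfy the hypotheses of lemma \ref{lem_bochner}.
Scale the $\sigma_j$ so that $e_0=1$.
The expression $\psi=|w|^2e^{-\phi}\bar\tau_J\,d\bar x$ defines a $(0,1)$-form with values in $T_C\otimes N^{-1}$, and $\langle\tau_J,\psi\rangle=e_J^2$.
Choose
\[
\nu_{n_j}=\frac{J!}{\pi_j\,(J-j)!}\,f^{J-j}\psi\qquad(0\leq j\leq J),
\]
and let all other terms of $\nu$ be zero.
Then \eqref{eq_duality} reads $\langle\sigma_0,h_n\rangle=J!\,e_J^2$.
The numerical factors in $\nu$ are at most $1$, so lemma \ref{lem_bochner} gives $\|\nu\|_l\leq M^Je_J$.
It also gives $|\langle\sigma_0,h_n\rangle|\leq M|h_n|$.
Since $n!\leq M^JJ!^k$, inequality \eqref{eq_uniform} yields $J!\,e_J\leq M^JJ!^{ks}$.
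The lower bound on $e_J$ turns this into $J!^{1/2}\leq M^JJ!^{ks}$.
As $ks<1/2$, this is false for large $J$.
\end{proof}

\subsection{Optimality of the exponent}

Suppose now that $N^k$ is trivial.
The $\beta_{q,k}$ then span a $g$-dimensional space $W$ of scalar $(0,1)$-forms, isomorphic to $H^1(C,\Oc_C)$.

\begin{lem}\label{lem_eigen}
Every line in some dense open subset of $\mathbb P(W)$ contains a form $\beta\neq0$ for which there is a smooth function $f$ with $\db f+\beta f\in W\setminus\C\beta$.
\end{lem}

\begin{proof}
For $\beta\in W$, the operator $\db+\beta$ induces a map $D_\beta$ from $C^{3/2}$ functions modulo constants to $C^{1/2}$ forms of type $(0,1)$ modulo $W$.
The map $D_0$ is invertible, and $D_\beta-D_0$ is compact and linear in $\beta$.
By analytic Fredholm theory, the set $Z=\{\beta:\ker D_\beta\neq0\}$ is locally the zero set of one holomorphic function.
It does not contain $0$.

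The operator $\db+\beta$ has a nonzero kernel on functions exactly when $\beta$ lies in the lattice $\Gamma=\ker(W\to\mathrm{Pic}^0(C))$.
For $\beta\in\Gamma\setminus\{0\}$, the nonzero elements of this kernel are not constant, so $\beta\in Z$.
Thus $Z$ is a nonempty hypersurface.
Its dimension is $g-1\geq1$, so $Z\setminus\Gamma$ is dense in $Z$.

If $\beta\in Z\setminus\Gamma$, there is a nonconstant $f$ with $\db f+\beta f\in W$, and $f$ is smooth by ellipticity.
We cannot have $\db f+\beta f=c\beta$, since $f-c$ would then be killed by $\db+\beta$.

It remains to show that the image of $Z\setminus\Gamma$ in $\mathbb P(W)$ is open and dense.
No line through $0$ lies in $Z$.
So the projection has discrete fibres, and it is open because the dimensions agree.
If its image were not dense, $Z$ would miss all the lines through $0$ which meet some closed ball $B$.
Write $Z=\{\Delta=0\}$ with $\Delta$ entire, and expand $1/\Delta=\sum P_n$ at $0$ in homogeneous polynomials.
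Cauchy's estimates along these lines give $\sup_B|P_n|^{1/n}\to0$.
By Bernstein's inequality the same holds on every ball.
So $1/\Delta$ is entire, which contradicts $Z\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_divergence} (ii)]
Homotheties rescale the Ueda class.
We may therefore assume that $u=[\beta]$, with $\beta$ and $f$ as in lemma \ref{lem_eigen}.
Put $\beta'=\db f+\beta f$, and
\[
\nu=\beta f\,y^{2k+1}\partial_y,\qquad v=\sum_{j\geq2}k^{j-2}(j-2)!\;f\,y^{jk+1}\partial_y.
\]
Then $\nu$ is admissible.
Since $[y^{k+1}\partial_y,y^{jk+1}\partial_y]=(j-1)k\,y^{(j+1)k+1}\partial_y$, we find
\begin{equation}\label{eq_euler}
\nu+Lv=\beta'\sum_{j\geq2}k^{j-2}(j-2)!\;y^{jk+1}\partial_y\ \in\Hc .
\end{equation}

Any other element of $\Hc$ of the form $\nu+Lv'$ differs from this one by some $L\tilde v\in\Hc$.
We claim that each $\tilde v_n$ is holomorphic.
If this holds in weights $<n$, then \eqref{eq_H0} shows that $[\mu^0,\tilde v_{n-k}]$ is a constant multiple of $\beta y^{n+1}\partial_y$, and is zero unless $m\mid n$.
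So it lies in $\Hc_n$.
Hence $\db\tilde v_n\in\Hc_n$, and $\db\tilde v_n=0$ by \eqref{eq_split}.
This proves the claim, and shows that all coefficients of $L\tilde v$ are multiples of $\beta$.

As $\beta'\notin\C\beta$, adding $L\tilde v$ cannot cancel the factor $(j-2)!$ in weight $jk$ of \eqref{eq_euler}.
So none of these elements is Gevrey of order $<1/k$, and lemma \ref{lem_reduction} applies.
\end{proof}

\section{Concluding remarks}

\subsection{About the canonical foliations}

For trivial $N$, a suitable choice of representatives links our vector fields to the holonomies in \cite{thom}.
Take disjoint annuli around the $A$-loops of a symplectic basis.
On the $q$-th annulus, take a smooth function $\rho_q$ equal to $0$ near one boundary circle and to $1$ near the other.
Let $\beta_q=\db\rho_q$, extended by zero.
These classes form a basis of $H^1(C,\Oc_C)$, because pairing them with a holomorphic form gives its $A$-periods.
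Choose the $\alpha_p$ with supports outside the annuli.

Then $y$ is a function of $S_\theta$ outside the annuli, and $e^{-\rho_q\xi_q}y$ is one on the $q$-th annulus.
These functions define a foliation whose holonomy is trivial along the $A$-loops, and is $\exp\xi_q$ or its inverse along the $q$-th $B$-loop.
This is Thom's $A$-canonical foliation.

\subsection{About higher codimension}

Let $N$ be a unitary flat bundle of any rank $r$ on $C$.
Take $y\in\C^r$ and
\[
E_n=(T_C\otimes S^nN^*)\oplus(N\otimes S^{n+1}N^*).
\]
Let $\Hc_n$ be the space of harmonic forms, and $G$ the centralizer of the monodromy in $\widehat{\mathrm{Diff}}(\C^r,0)$.
By Bochner's identity, holomorphic endomorphisms of $N$ are flat, and holomorphic sections of $E_n$ are vertical and flat.
This replaces \eqref{eq_H0}.

In a flat chart, a form is harmonic when its vertical coefficients, and its horizontal coefficients multiplied by the area density, are antiholomorphic.
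The group $G$ replaces the coefficients of each kind by constant linear combinations of them, so it preserves $\Hc$.
The construction of $S_\mu$ and the proofs of lemmas \ref{lem_existence} and \ref{lem_uniqueness} then apply unchanged.
Thus the formal neighborhoods of $C$ with normal bundle $N$ are classified by $\big(\prod_{n\geq1}H^1(C,E_n)\big)/G$.

\subsection{About the analytic moduli space}

The formal classification is complete, but we have not described the analytic moduli space in finite type.
Theorem \ref{thm_gevrey} gives a sufficient condition and a necessary condition for an orbit to come from an analytic neighborhood, and theorem \ref{thm_divergence} shows that the sufficient one is not necessary.
We have no exact criterion.
For the Ueda classes not covered by theorem \ref{thm_divergence} (ii), with $N$ torsion or Brjuno, we only know that the best Gevrey order lies between $1/(2k)$ and $1/k$.

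\end{document}
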